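\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\mpsc}{\textsc{MinPSC}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\title{Power-Efficiently Connecting Wireless Sensor Networks:\\
  One Recurrence Instead of Color Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \textsc{Min-Power Symmetric Connectivity} asks for a cheapest connected
  spanning subgraph of an edge-weighted graph with $n$~vertices and
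  $m$~edges, when every vertex is charged for its heaviest chosen edge.
  Bentert, van Bevern, Nichterlein, Niedermeier, and Smirnov proved it
  fixed-parameter tractable in the number~$c$ of components formed by the
  obligatory edges. Using color coding, they obtained a randomized
  $2^{O(c)}n^{O(1)}$-time algorithm and a deterministic
  $c^{O(c\log c)}n^{O(1)}$-time algorithm.
  We give a short, self-contained proof of their theorem that rests on a
  single recurrence. The resulting algorithm is deterministic and takes
  $O(3^c m+m\log n)$~time, which improves both bounds.
\end{abstract}

\section{Introduction}
Two wireless sensors can exchange messages if each transmits with enough
power to reach the other. Keeping a whole network connected with the least
total power leads to the following problem.

\begin{problem}[\textsc{Min-Power Symmetric Connectivity} (\mpsc)]
  \leavevmode

  \noindent\textit{Input:}
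  A connected graph $G=(V,E)$ with $n\ge 2$ vertices and $m$~edges,
  weighted by $w\colon E\to\N$.

  \noindent\textit{Goal:}
  Among the connected spanning subgraphs~$T$ of~$G$, find one of least
  \emph{cost} $\sum_{v\in V}p_T(v)$, where $p_T(v)$ is the largest weight
  of an edge of~$T$ at~$v$.
\end{problem}

\mpsc{} is NP-hard~\cite{KKKP00,CPS04} and has been approached by
approximation algorithms and integer programming~\cite{ACM+06}.
Bentert et al.~\cite{BBN+22} observed that lower bounds on the power of the
individual vertices already pay for some edges, and that in structured
networks these \emph{obligatory} edges leave only a small number~$c$ of
connected components. Their main theorem \cite[Theorem~4.3]{BBN+22} consists
of the first two running-time bounds in Table~\ref{tab:results}.
The analogous parameter was later studied for asymmetric
connectivity~\cite{BHH+20}. We are not aware of another published proof of
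the theorem.\footnote{A bachelor's thesis by Hartmann~\cite{Har} revisits
  the work of Bentert et al.; we have not been able to compare its results
  with ours.}

\begin{table}[t]
  \centering
  \caption{Running times for \mpsc{} with $n$~vertices, $m$~edges, and
    $c$~components in the obligatory subgraph (Definition~\ref{def:obl}).
    The randomized algorithm errs with probability at most~$\varepsilon$.
    It makes at least one trial, so the factor $\ln(1/\varepsilon)$ is read
    as being at least one.}
  \label{tab:results}
  \smallskip
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{lll}
    \toprule
    Algorithm & Running time & Reference\\
    \midrule
    randomized
    & $O\bigl(\ln(1/\varepsilon)\cdot(4\mathrm{e}^2/\sqrt{2\pi})^c\cdot
      (9^cm+4^cnm+nm\log n)\bigr)$
    & \cite[Theorem~4.3(i)]{BBN+22}\\
    deterministic & $c^{O(c\log c)}\cdot n^{O(1)}$
    & \cite[Theorem~4.3(ii)]{BBN+22}\\
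    \midrule
    deterministic & $O(3^cm+m\log n)$ & Theorem~\ref{thm:main}\\
    \bottomrule
  \end{tabular}
\end{table}

\paragraph{Our contributions.}
We prove both bounds at once by solving \mpsc{} deterministically in
$O(3^cm+m\log n)$~time. The proof has one lemma and relies on no earlier
result.

The original proof searches for the at most $2c-2$ endpoints of the edges
that join the components. It turns the components into cliques, guesses how
many endpoints lie in each, and keeps the endpoints apart by color
coding~\cite{AYZ95}. This gives an auxiliary problem, which is solved by
three recurrences. Six lemmas, two propositions, and a derandomization by
perfect hash families are needed in all.

We let each subproblem own \emph{entire components} instead. Deleting a
non-obligatory edge from a minimal solution leaves two disjoint unions of
components. Their costs add up, and no colors are needed to keep them apart.
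Each side only has to remember that one of its vertices must pay for the
deleted edge. Such demands might pile up as the recursion goes on. To prevent
this, we next delete the \emph{heaviest} non-obligatory edge at that vertex,
if there is one. This edge determines what the vertex pays within its side,
so the old demand can be settled at once and forgotten.

\section{Preliminaries}

\paragraph{Notation.}
We let $\N=\{0,1,2,\dots\}$, $x^+=\max\{x,0\}$, and $\min\emptyset=\infty$.
For a function~$p$ and a subset~$S$ of its domain, $p(S)=\sum_{v\in S}p(v)$.
Graphs are simple and undirected. We write $H\subseteq H'$ if $H$~is a
subgraph of~$H'$, and $H[S]$ for the subgraph of~$H$ induced by~$S$.

\paragraph{Computational model.}
As in~\cite{BBN+22}, time is measured on a random access machine on which
arithmetic operations, comparisons, and memory accesses have unit cost.

\section{Parameterizing by the number of obligatory components}
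Section~\ref{sec:obl} restates \mpsc{} in terms of powers, and
Section~\ref{sec:alg} gives the theorem and the algorithm.
Sections~\ref{sec:corr} and~\ref{sec:time} establish correctness and running
time.

\subsection{Obligatory edges and power assignments}
\label{sec:obl}
An \emph{assignment} on a set $S\subseteq V$ is a function
$p\colon S\to\N$; its \emph{cost} is~$p(S)$. It defines the graph~$G_p$ with
vertex set~$S$ that contains an edge $e=\{a,b\}$ of~$G[S]$ exactly if
$w(e)\le\min\{p(a),p(b)\}$.

\begin{definition}[vertex lower bounds, obligatory subgraph~\cite{BBN+22}]
  \label{def:obl}
  A function $\ell\colon V\to\N$ gives \emph{vertex lower bounds} if
  $\ell\le p_T$ for some optimal solution~$T$. The graph~$G_\ell$ and its
  edges are then called \emph{obligatory}.
\end{definition}

\noindent
From now on, $\ell$ is part of the input. By a \emph{component} we mean the
vertex set of a connected component of~$G_\ell$, and $c$~is the number of
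components.

\begin{definition}[cluster, connecting assignment]
  A \emph{cluster} is a nonempty union of components. An assignment~$p$ on a
  cluster~$S$ \emph{connects}~$S$ if $p\ge\ell$ on~$S$ and $G_p$~is
  connected.
\end{definition}

\begin{observation}
  \label{obs:power}
  If $p$ is a cheapest assignment connecting~$V$, then $G_p$ is an optimal
  solution to \mpsc.
\end{observation}

\begin{proof}
  Take an optimal solution~$T$ with $p_T\ge\ell$. Since
  $T\subseteq G_{p_T}$, the assignment~$p_T$ connects~$V$. Hence the
  solution~$G_p$ costs at most $p(V)\le p_T(V)$, which is the cost of~$T$.
\end{proof}

\subsection{A deterministic fixed-parameter algorithm}
\label{sec:alg}

\begin{theorem}
  \label{thm:main}
  Given vertex lower bounds whose obligatory subgraph has $c$~connected
  components, an optimal solution to \mpsc{} can be computed
  deterministically in $O(3^cm+m\log n)$~time.
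\end{theorem}

\noindent
This implies both parts of \cite[Theorem~4.3]{BBN+22}. Since $c\le n$, the
choice $\ell\equiv0$ also gives the $O(3^nm)$ bound of
\cite[Proposition~4.5]{BBN+22}.

\begin{remark}
  Several ingredients are borrowed. Dynamic programming over the splits of a
  subset goes back to Dreyfus and Wagner~\cite{DW71}, and cutting a tree at
  an edge is the usual way to find colorful trees~\cite{AYZ95,SIKS06}.
  Pairing a vertex with a power level is standard~\cite{ACM+06,LN10}.
  The table of Bentert et al.~\cite{BBN+22} is already indexed by a vertex,
  its payment, and a set (of colors), and they also speed up their
  computation by running minima over sorted edges. Our contribution is the
  choice of clusters as subproblems and the recurrence that it permits.

  Known tools suggest another route to a $3^cn^{O(1)}$~bound: pass to a
  node-weighted Steiner tree problem by the levels reduction of Lando and
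  Nutov~\cite{LN10}, with one terminal per component, and run a
  node-weighted Dreyfus--Wagner algorithm~\cite{BWB18}. Written out, this
  needs an auxiliary graph, translations of solutions in both directions,
  and a subset recurrence combined with shortest-path computations. Our
  proof needs only a subset recurrence, on~$G$ itself: every edge that we
  cut has a component on either side, so both subproblems are strictly
  smaller.
\end{remark}

\paragraph{Algorithm outline.}
For a cluster~$S$, a vertex $v\in S$, and a demand $q\in\N$, define
\[
  D[S,v,q]:=\min\{p(S)\mid p\text{ connects }S\text{ and }p(v)\ge q\}.
\]
For an edge $e=\{a,b\}\in E$, the cost of assembling~$S$ from two clusters
joined by~$e$ is
\begin{equation}
  \label{eq:join}
  J[S,e]:=\min\bigl\{D[A,a,w(e)]+D[B,b,w(e)]\bigm|
  S=A\uplus B\text{ for clusters }A\ni a\text{ and }B\ni b\bigr\}.
\end{equation}
Using~$e$ forces the power of~$v$ to be at least
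\[
  \ell_e(v):=
  \begin{cases}
    \max\{\ell(v),w(e)\}&\text{if }v\in e,\\
    \ell(v)&\text{otherwise.}
  \end{cases}
\]
The algorithm joins two clusters by an edge~$e$ and then pays for the gap
between $\ell_e(v)$ and~$q$. It only needs the demands in
$Q_v:=\{0\}\cup\{w(e)\mid v\in e\in E\}$.

\begin{algorithm}[for \mpsc]
  \label{alg}
  \leavevmode

  \noindent\textit{Input:} An instance $(G,w)$ with vertex lower
  bounds~$\ell$.

  \noindent\textit{Output:} An optimal solution.
  \begin{enumerate}
  \item\label{step:base}
    For each component~$S$, each $v\in S$, and each $q\in Q_v$, set
    $D[S,v,q]=\ell(S)+(q-\ell(v))^+$.
  \item\label{step:rec}
    For each other cluster~$S$, in order of increasing number of components,
    compute all $J[S,e]$ by~\eqref{eq:join}. Then, for each $v\in S$ and
    $q\in Q_v$, set
    \begin{equation}
      \label{eq:rec}
      D[S,v,q]=\min_{e\in E}\bigl(J[S,e]+(q-\ell_e(v))^+\bigr).
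    \end{equation}
  \item\label{step:out}
    Pick any $v\in V$, trace the minimizers back to an assignment~$p$
    attaining $D[V,v,0]$, and return~$G_p$.
  \end{enumerate}
\end{algorithm}

\subsection{Correctness of Algorithm~\ref{alg}}
\label{sec:corr}
Step~\ref{step:base} is correct because $\ell$ already connects each
component. The following lemma justifies step~\ref{step:rec}.

\begin{lemma}
  \label{lem:rec}
  Equation~\eqref{eq:rec} holds for every cluster~$S$ with at least two
  components, every $v\in S$, and every $q\in\N$.
\end{lemma}

\begin{proof}
  ($\le$)
  Let $e=\{a,b\}$ be an edge with $J[S,e]<\infty$, and let $S=A\uplus B$
  attain the minimum in~\eqref{eq:join}. Assignments attaining
  $D[A,a,w(e)]$ and $D[B,b,w(e)]$ together form an assignment~$p$ on~$S$ of
  cost~$J[S,e]$. The graph~$G_p$ is connected on~$A$, is connected on~$B$,
  and contains~$e$. Thus $p$~connects~$S$ and $p(v)\ge\ell_e(v)$. Raising
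  $p(v)$ to $\max\{p(v),q\}$ loses no edge and costs at most
  $(q-\ell_e(v))^+$.

  ($\ge$)
  We may assume that $D[S,v,q]$ is finite; let $p$ attain it. Choose an
  edge-minimal connected graph~$T$ with $G_\ell[S]\subseteq T\subseteq G_p$.
  Since $G_\ell[S]$ is disconnected, $T$~has non-obligatory edges. Among
  them, choose $e=\{a,b\}$ to maximize~$\ell_e(v)$.

  We have $p(v)\ge\ell_e(v)$ and $p(v)\ge q$. So lowering $p(v)$
  to~$\ell_e(v)$ gives an assignment $p'\ge\ell$ on~$S$ with
  \[
    p(S)\ge p'(S)+(q-\ell_e(v))^+.
  \]
  Moreover, $T\subseteq G_{p'}$: an obligatory edge at~$v$ weighs at most
  $\ell(v)\le\ell_e(v)$, and any other edge~$f$ of~$T$ at~$v$ weighs at most
  $\ell_f(v)\le\ell_e(v)$.

  By minimality, deleting~$e$ splits~$T$ into two connected graphs, with
  vertex sets $A\ni a$ and $B\ni b$. These sets are clusters because no
  obligatory edge was deleted. Since $T\subseteq G_{p'}$, the restrictions
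  of~$p'$ connect $A$ and~$B$, and $p'(a),p'(b)\ge w(e)$. Therefore
  \[
    p'(S)=p'(A)+p'(B)\ge D[A,a,w(e)]+D[B,b,w(e)]\ge J[S,e].
  \]
  The two displays give $D[S,v,q]=p(S)\ge J[S,e]+(q-\ell_e(v))^+$.
\end{proof}

\subsection{Running time of Algorithm~\ref{alg}}
\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Equation~\eqref{eq:join} refers only to smaller clusters and to demands
  $w(e)\in Q_a\cap Q_b$. So the algorithm fills its table correctly by
  Lemma~\ref{lem:rec}, and its output is optimal by
  Observation~\ref{obs:power}.

  For the running time, note that $c\le n\le m+1$. We first find the
  components and sort the edges at each vertex by weight, in
  $O(m\log n)$~time. Clusters are indexed by $c$-bit numbers, and each edge
  $\{a,b\}$ stores the rank of its weight in $Q_a$ and~$Q_b$, so a table
  entry is accessed in constant time. Since $\sum_v|Q_v|\le n+2m$,
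  step~\ref{step:base} takes $O(m)$~time.

  There are at most $3^c$ pairs $(A,B)$ of disjoint clusters, as each
  component lies in~$A$, in~$B$, or in neither. Marking the vertices of
  $A$ and~$B$ and scanning~$E$ once per pair evaluates all instances
  of~\eqref{eq:join} in $O(3^cm)$~time.

  To evaluate~\eqref{eq:rec}, observe that $(q-\ell_e(v))^+$ equals
  $(q-\ell(v))^+$ if $v\notin e$, and is the smaller of $(q-\ell(v))^+$ and
  $(q-w(e))^+$ if $v\in e$. Thus $D[S,v,q]$ is the least of
  \[
    (q-\ell(v))^++\min_{e\in E}J[S,e],\qquad
    q+\min_{e\ni v,\ w(e)<q}\bigl(J[S,e]-w(e)\bigr),\qquad
    \min_{e\ni v,\ w(e)\ge q}J[S,e].
  \]
  The first minimum is computed once per cluster. The other two are prefix
  and suffix minima of the sorted edge list of~$v$, so two passes over this
  list give them for all $q\in Q_v$. This takes $O(m)$~time per cluster and
  $O(2^cm)$~time in total.

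  For step~\ref{step:out}, we store a minimizer with every value. Following
  the minimizers from $D[V,v,0]$ splits~$V$ down to its components and
  visits $2c-1$ entries of~$D$. Starting from $p=\ell$, we raise $p(u)$ to
  $\max\{p(u),q\}$ for each visited entry $D[S,u,q]$. This is the
  construction from part~($\le$) of Lemma~\ref{lem:rec}, applied
  recursively, so $p$ attains $D[V,v,0]$. Computing $p$ and~$G_p$ takes
  $O(m)$~time.
\end{proof}

\section{Conclusion}
Once the subproblems are unions of entire components, one recurrence solves
\mpsc. The resulting algorithm is deterministic and runs in polynomial time
for $c\in O(\log n)$. It lowers the base of the exponential from about~$106$
in the randomized bound of Bentert et al.\ to~$3$.

Only Observation~\ref{obs:power} uses that $\ell$ lies below an optimal
solution. For an arbitrary $\ell\colon V\to\N$, such as the current powers in
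a damaged network, the algorithm therefore finds the cheapest increase of
powers that restores connectivity. We have not implemented it, and a
comparison on the test instances of~\cite{BBN+22} remains to be done.

\end{document}
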